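\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Strip packing with ratio $5/4+\eps$\\ and a polynomial exponent of the width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strip packing problem, $n$ rectangles have to be packed into a strip of integral width $W$ using as little height as possible. In pseudo-polynomial time, Jansen and Rau achieved the ratio $4/3+\eps$ and later $5/4+\eps$. No ratio below $5/4$ is possible unless $\mathrm{P}=\mathrm{NP}$. In both algorithms the exponent of $W$ in the running time is doubly exponential in a power of $1/\eps$. We give a $(5/4+\eps)$-approximation in which this exponent is polynomial in $1/\eps$.
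\end{abstract}

\section{Introduction}

In strip packing we are given a width $W\in\mathbb N$ and $n$ rectangular items. Item $i$ has integral width $w_i\le W$ and integral height $h_i$. A \emph{packing} places the items, without rotation and with disjoint interiors, in the strip $[0,W]\times[0,\infty)$. Its height is the largest height of a top edge, and $\OPT$ denotes the least height of a packing.

The problem also models parallel jobs that need consecutive processors, and there $W$ is the number of processors. It is therefore natural to allow \emph{pseudo-polynomial} time, that is, time polynomial in $n$ and $W$. Jansen and Rau \cite{JR17} gave a $(4/3+\eps)$-approximation with running time $(nW)^{1/\eps^{\Oh(2^{1/\eps})}}$. In \cite{JR19} they lowered the ratio to $5/4+\eps$, with running time $\Oh(n\log n)\cdot W^{\Oh_\eps(1)}$. The exponent is again doubly exponential in a power of $1/\eps$. This ratio is optimal up to $\eps$ unless $\mathrm P=\mathrm{NP}$ \cite{HJRS}.

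\paragraph{Results and methodology.}
We obtain the ratio of \cite{JR19} with a polynomial exponent.

\begin{thm}\label{thm:main}
There are an absolute constant $c$ and a computable function $\varphi$ such that, for every $\eps\in(0,1/2]$, a packing of height at most $(5/4+\eps)\OPT$ can be computed with
\[
\varphi(\eps)\cdot n\log n\cdot W^{(1/\eps)^{c}}
\]
arithmetic operations.
\end{thm}

The factor $\varphi(\eps)$ is triply exponential in a power of $1/\eps$, as the earlier bounds already are for $W=2$. The constant $c$ is large. We do not obtain an exponent independent of $\eps$, nor the ratio $5/4$ itself.

The earlier exponents come from a pigeonhole argument. It finds a range of item sizes whose total area is so small that these items can be set aside. Setting aside an $\eps$-fraction of the area takes at least $1/\eps$ pigeonhole steps, and every step refines the partition whose widths have to be guessed. We avoid this with three ideas.

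First, a box of narrow items can be reordered so that a \emph{constant} fraction of its width contains an empty rectangle of the full extra height (Lemma~\ref{lma:slot}). We can then set aside a constant fraction of the area, which takes only constantly many pigeonhole steps.

Second, the items set aside may be too wide for these rectangles. We therefore create a first family of wider rectangles, in boxes whose floor and ceiling are only approximately flat. A potential argument finds such boxes within $\Oh(\log(1/\eps))$ dyadic scales (Lemma~\ref{lma:scale}).

Third, exact widths have to be guessed only for the items higher than about $\OPT/4$. These form $(1/\eps)^{\Oh(1)}$ blocks (Lemma~\ref{lma:structure}). The other items are then placed in time independent of $W$ (Lemma~\ref{lma:complete}).

\paragraph{Related work.}
The study of strip packing began with Baker, Coffman and Rivest \cite{BCR} and with Coffman, Garey, Johnson and Tarjan \cite{CGJT}. In polynomial time, Schiermeyer \cite{Sch} and Steinberg \cite{Ste} reached the ratio $2$, and Harren, Jansen, Pr\"adel and van Stee \cite{HJPS} reached $5/3+\eps$. The lower bound is $3/2$. Asymptotic approximation schemes are due to Kenyon and R\'emila \cite{KR} and to Jansen and Solis-Oba \cite{JS}.

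In pseudo-polynomial time the ratio went from $3/2+\eps$ \cite{JT} through $7/5+\eps$ \cite{NW} and $4/3+\eps$ \cite{GGIK,JR17} to $5/4+\eps$ \cite{JR19}. The lower bound rose from $12/11$ \cite{AKPP} to $5/4$ \cite{HJRS}. The ratio $5/4+\eps$ is also known for demand strip packing \cite{JRT}.

We use several ideas from these papers. Classifying tall items by three horizontal lines and hanging the middle ones from the third line is the approach of \cite{JR19}. Sorting two rows in opposite orders is from \cite{NW}, and anchoring the sorting at a highest item is from \cite{JR17}. Freeing a narrow slot for leftover items appears in \cite{HJPS}. Lemmas~\ref{lma:round}, \ref{lma:unslice} and~\ref{lma:complete} use the standard techniques of \cite{KR,JS}. The only result we use without proof is Lemma~\ref{lma:nfdh}(i).

\paragraph{Organization of this paper.}
Section~\ref{sec:simple} rounds the input and collects some tools. Section~\ref{sec:ratio} contains the reordering that is responsible for the ratio. Section~\ref{sec:time} bounds the number of blocks, and Section~\ref{sec:alg} gives the algorithm.

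\section{Simplifying the input instance}\label{sec:simple}

We assume that $1/\eps$ is an integer and that $\eps$ is smaller than a suitable absolute constant. It suffices to reach the ratio $5/4+\Oh(\eps)$. We allow real coordinates, since pushing the items left and down makes them integral again.

\begin{lma}\label{lma:round}
Let $\delta>0$. After a packing is stretched vertically by the factor $1+2\eps$, every item of height at least $\delta$ can have its height rounded up to a multiple of $\eps\delta$ and its bottom edge placed at such a multiple.
\end{lma}

\begin{proof}
The stretching gives such an item at least $2\eps\delta$ of additional room. Each of the two roundings uses less than $\eps\delta$.
\end{proof}

Suppose that we know a value $T\in[\OPT,(1+\eps)\OPT]$. Apply Lemma~\ref{lma:round} with $\delta=\eps T$, and scale both $W$ and $(1+2\eps)T$ to $1$. We obtain a packing in the unit square. The square is divided into horizontal \emph{layers} of thickness $\gamma=\eps^2/(1+2\eps)$, and every item of height at least $\eps$ begins and ends at a layer boundary. An item is \emph{tall} if its height exceeds $1/4$.

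A \emph{run} is a set of items placed side by side in monotone order of height, with their top edges or their bottom edges aligned. A \emph{block} is a run of items of equal height. A \emph{column} is a vertical line, and we measure sets of columns by their total width. A \emph{slice} is a piece of an item that has the item's full height. When we pack slices, the slices of one item may be placed independently of each other.

We use the shelf algorithm Next Fit Decreasing Height (NFDH).

\begin{lma}\label{lma:nfdh}
Consider items of width at most $d$, height at most $h$ and total area $A$.
\begin{enumerate}
\item[(i)] NFDH packs them into a strip of width $w\ge d$ with height at most $2A/w+h$ \cite{CGJT}.
\item[(ii)] They fit into any family of rectangles of height $h$ whose widths, each reduced by $d$, sum to at least $2A/h+d$.
\item[(iii)] If NFDH runs out of room in an $a\times b$ rectangle, it has packed area at least $(a-d)(b-h)$.
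\end{enumerate}
\end{lma}

\begin{proof}
For (ii), apply (i) sideways and distribute the shelves over the rectangles. For (iii), each shelf is filled to a width of at least $a-d$ with items at least as high as the next shelf.
\end{proof}

\begin{lma}\label{lma:unslice}
For all $\theta\in(0,1)$ and $k$ there is a $\mu>0$ with the following property. Consider $k$ rectangles of height at most $h$ and total width at most $w$, and items of width at most $\mu w$. If slices of total area $A$ can be packed into the rectangles, then whole items of total area at least $A-\theta hw$ can be packed. Moreover, the packed items higher than $h/10$ form $\Oh_{\theta,k}(1)$ runs.
\end{lma}

\begin{proof}
Let $t=\theta/10$ and call an item high if its height exceeds $th$. The packed slices of high items have total width at most $w/t$. Order them by non-increasing height, keeping the slices of an item together. Cut this sequence into groups $G_1,\dots,G_r$ of width $tw$, of which the last may be narrower. Let $H_i$ be the largest height in $G_i$.

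For $i<r$, replace each slice of $G_i$ by a placeholder of type $i+1$ and height $H_{i+1}$. Remove all other slices. In each column, sort the placeholders by type and push them down. In each rectangle, bring columns with equal contents together. The placeholders now form $\Oh_{\theta,k}(1)$ horizontal rows, and the space above them consists of $\Oh_{\theta,k}(1)$ rectangles.

Fill the rows of type $i$ greedily with the items whose packed slices all lie in $G_i$, and sort each row. For $1<i<r$ this packs items of height at least $H_{i+1}$ and total width at least $tw-\Oh_{\theta,k}(\mu w)$. Compared with the high slices we lose area at most $2thw+\Oh_{\theta,k}(\mu hw)$.

The free rectangles have at least the area of the slices that are not high. By Lemma~\ref{lma:nfdh}(iii), NFDH either packs all items that are not high, or fills these rectangles up to an area of $thw+\Oh_{\theta,k}(\mu hw)$.
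\end{proof}

\begin{lma}\label{lma:single}
Let a $w\times h$ rectangle contain a set $S$ of whole items and some slices, such that each column meets at most one item of $S$. Let $1/\theta\in\mathbb N$. Then $S$ can be placed as one run so that the remaining space contains at most $1/\theta$ disjoint rectangles which hold all the slices except for area $\theta wh$.
\end{lma}

\begin{proof}
Put $S$ on the floor, sorted by height, so that the free height is monotone. Move the contents of every column along with it. Cut the width into $1/\theta$ equal parts. The contents of each part fit into the largest free rectangle in the neighbouring part with more room. Only the contents of the roomiest part are lost.
\end{proof}

\section{Improving the approximation ratio}\label{sec:ratio}

In this section and in Lemma~\ref{lma:slot} we use a local unit of height, which will be about a quarter of the height of the packing.

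A \emph{box} is given by an interval $(p,q)$, a floor $f$ and a ceiling $g$ with $0\le f\le g\le4$, and an extra height $e\in[1,1.1]$. We write $B=g-f$ and require that $B=4$ or $e=1.1$. The box contains a packing, within $f\le y\le g$, of items that meet the range $p<x<q$.

An item is \emph{big} if it is higher than $1$, and \emph{small} otherwise. The interior of a big item meets at least one of the lines $y=1,2,3$. We classify the big items by the lines that they cross:
\begin{center}
\begin{tabular}{c|cccccc}
lines & $1$ & $2$ & $3$ & $1,2$ & $2,3$ & $1,2,3$\\\hline
kind & bottom & middle & top & long bottom & long top & full
\end{tabular}
\end{center}
The terms ``bottom item'' and ``top item'' do not include the long ones.

We require that no big item crossing line $2$ crosses $x=p$ or $x=q$. The bottom and top items that cross these sides are the \emph{border items}. We extend them to the floor and the ceiling, respectively; no big item is in the way. A \emph{repacking} places the other items in $[p,q]\times[f,g+e]$. It has to avoid the bottom border items in their old positions, and the top border items raised by $e$.

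\begin{lma}\label{lma:reorder}
The big items of a box have a repacking that consists of $\Oh(1)$ runs.
\end{lma}

\begin{proof}
\emph{Row $j$} is the sequence of big items crossing line $j$. We fill its gaps with \emph{fillers}, which have height zero and may be cut anywhere. Items and fillers are called \emph{elements}. Two elements are \emph{neighbours} if their $x$-ranges overlap in the given packing.

We only permute elements within their rows. Bottom items, long bottom items and full items are put on the floor $f$. Top items and long top items are put against the new ceiling $g+e$. A middle item either \emph{hangs}, with its top edge at $a=\min\{3,g\}$, or \emph{stands}, with its bottom edge at $b=\max\{1,f\}+e$. These rules are symmetric under vertical reflection.

Bottom items now end at or below $2\le b$, while standing items and long top items begin at or above $b$. Top items begin at or above $2+e\ge a$, while hanging items and long bottom items end at or below $a$. So only two conditions have to be checked:
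\begin{align}
h_i+h_m&\le a-f &&\text{if $m$ hangs over the element $i$ of row 1,}\label{eq:hang}\\
h_j+h_m&\le g+e-b &&\text{if $m$ stands under the element $j$ of row 3.}\label{eq:stand}
\end{align}
Both hold for neighbours, because a middle item lay between $\max\{1,f\}$ and $\min\{3,g\}$.

\step{Sorting rule.}
Let a set $M$ of middle items hang in non-increasing order of height, starting at $x_0$. Let a set $N$ of elements of row~1 be placed in non-decreasing order, starting at $x_1\ge x_0$. Suppose that in the given packing $M$ lay over $N$, except in columns of total width at most $x_1-x_0$. Then $N$ reaches at least as far as $M$, and \eqref{eq:hang} holds to the right of $x_1$.

Indeed, suppose that $i$ and $m$ violate \eqref{eq:hang} in the column $x_1+s$. The items of $M$ that are at least as high as $m$ have total width more than $x_1-x_0+s$. Along a width of more than $s$ they lay over elements of $N$, and these elements are lower than $i$. But the elements of $N$ lower than $i$ have total width at most $s$, a contradiction. The reflected rules hold as well.

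\step{Full items.}
No other big item shares a column with a full item. We gather the full items into one run at the position of the leftmost one, shifting the stretches between them as a whole. We then treat the two sides of this run separately.

\step{Windows.}
By reflection we may assume that the leftmost long item, if there is one, is a long bottom item. Divide the sequence of long items into at most three consecutive groups, as follows. The first group ends with the rightmost long top item, and the long bottom items after it form another group. If no long top item of the first group precedes one of its long bottom items, split the first group into two groups of one kind each.

We \emph{pin} the first and the last item of each group, which means that they keep their $x$-coordinates. So do the items that cross a vertical edge of a pinned long item. The elements within the $x$-range of such a pinned item are sorted within this range. What remains are $\Oh(1)$ \emph{windows}. No item of row~2 crosses an end of a window, and up to reflection there are three types.
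\begin{enumerate}
\item[(A)] The window lies between a long bottom item on the left and a long top item on the right. Inside it, some long top item precedes some long bottom item.
\item[(B)] The window lies between two long bottom items and contains no long top item.
\item[(C)] The window contains no long item.
\end{enumerate}

\step{Types A and B.}
A rotation by $180^\circ$ preserves type~A. So we may assume that the long bottom items in the window have at least the total width of the long top items.

Let $M'$ be the set of middle items that are neighbours of the bottom item crossing the right end. It is empty if there is no such item, in particular in type~B. Let $M$ be the set of the other middle items. Let $N$ consist of the neighbours of $M$ in row~1, and $N'$ of the neighbours of $M'$ in row~3. Of a filler we take only the part directly below $M$ or above $M'$.

No element of $N$ crosses an end of the window. The same holds for $N'$: a top item crossing the left end stops before a long top item, which precedes a long bottom item, which precedes $M'$. Apart from the items crossing the ends, we order the rows from left to right as follows, where $\nearrow$ and $\searrow$ indicate sorting by height.
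\begin{center}
\begin{tabular}{ll}
row 3: & other elements $\nearrow$,\quad $N'\searrow$,\quad long top items $\nearrow$\\
row 2: & long bottom items $\nearrow$,\quad $M\searrow$,\quad fillers,\quad $M'\nearrow$,\quad long top items $\nearrow$\\
row 1: & long bottom items $\nearrow$,\quad $N\nearrow$,\quad other elements $\searrow$
\end{tabular}
\end{center}
The items of $M$ hang and those of $M'$ stand. The sorting rule gives \eqref{eq:hang} for $M$. Read from the right, it gives \eqref{eq:stand} for $M'$.

\step{Type C.}
Let $i_L$ and $i_R$ be the bottom items crossing the two ends. If one is missing, use a filler of width zero at that end. A middle item that crosses the right edge of $i_L$ or the left edge of $i_R$ is pinned and stands. All other middle items hang. The elements of row~2 that lie entirely over $i_L$, or entirely over $i_R$, are sorted there.

The other unpinned elements of row~2 form one \emph{stretch}. If it contains no middle item, we sort row~1 between $i_L$ and $i_R$. Otherwise we pin a highest middle item $m^*$ of the stretch and the bottom items crossing its edges, and we sort row~1 within the range of $m^*$. To the right of $m^*$ we sort the stretch in non-increasing order, and row~1 up to $i_R$ in non-decreasing order. A pinned neighbour of $m^*$ satisfies \eqref{eq:hang} with every middle item of the stretch. Beyond this neighbour the sorting rule applies. The left half of the stretch is symmetric.

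Finally we cut row~3 at the edges of the pinned middle items and at the ends of the stretch. Items crossing a cut keep their $x$-coordinates. Each part is sorted by non-decreasing height, going away from $m^*$ if it exists. The standing items keep their neighbours in row~3, so \eqref{eq:stand} holds.
\end{proof}

\section{Improving the running time}\label{sec:time}

We first show that a box of narrow items can be repacked with room to spare. The empty rectangle has to have the full height $e$, since it must be able to take every small item.

\begin{lma}\label{lma:slot}
There are absolute constants $\kappa,\mu_1>0$ with the following property. Suppose that all items of a box have width at most $\mu_1(q-p)$, and that its big items have $k$ distinct heights. Then there is a repacking of all items in which the big items form $\Oh(k+1)$ blocks and a rectangle of height $e$ and width $\kappa(q-p)$ is empty.
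\end{lma}

We call this rectangle the \emph{slot} of the box.

\begin{proof}
Scale $q-p$ to $1$. We use absolute constants $\kappa_0\gg\alpha\gg\beta\gg\theta\gg\mu_1$, each sufficiently small in terms of the previous ones. The constants hidden in $\Oh(\cdot)$ and $\Omega(\cdot)$ do not depend on them, except in the counts of runs and blocks. We set aside the small items that cross a side of the box; their area is $\Oh(\mu_1)$.

A small item is \emph{critical} if it is higher than $e-0.1$. Critical items are higher than $0.9$ and exist only if $B=4$. A column is \emph{compressible} if
\begin{enumerate}
\item[(i)] it contains a critical item and no item higher than $5/2$, or
\item[(ii)] it contains three big items, the lowest of which has height at most $(B+e)/4$.
\end{enumerate}

\step{Step 1: Many compressible columns.}
We show that, using slices and height $B+e$, compressible columns can be packed into $11/12$ of their width.

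In case (i), write the contents of the column as a critical item $z$ and a rest $R$, of height less than $3.1$. Take items from $R$ in decreasing order until their total height reaches $0.6$ or none is left. This splits $R$ into two parts of height at most $5/2$. Call them $R_1$ and $R_2$, where $R_2$ has height at most $1.55$. Use the columns $(R,z,z)$, $(R,R_2)$ and $(R_1,R_1)$ with relative widths $1/2$, $1/4$ and $1/8$. All of them have height at most $5\le B+e$.

In case (ii), let the heights be $u_1\ge u_2\ge u_3>1$, where the small items of the column are counted as part of $u_1$. Then $u_1-u_3<1\le e$. Use $(u_1,u_1,u_2)$, $(u_1,u_2,u_2)$ and $(u_3,u_3,u_3,u_3)$ with relative widths $1/3$, $1/3$ and $1/4$.

Suppose that the compressible columns have width at least $\beta$. Then the slices of all items other than the border items fit into a rectangle of width $1-\beta/13$ and height $B+e$, which we put between the border items. By Lemma~\ref{lma:unslice} we can pack whole items there, except for area $\Oh(\theta)$. A strip of width $\Omega(\beta)$ is left. It takes the remaining big items as one run, the remaining small items by Lemma~\ref{lma:nfdh}(ii), and the slot.

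From now on, the compressible columns have width less than $\beta$.

\step{Step 2: An empty rectangle.}
Repack the big items by Lemma~\ref{lma:reorder}. Let $E$ be the set of columns that contained a critical item and a long item higher than $5/2$, and let $|E|$ be its width. Such a column contained no second critical item and no second big item. Every other column with a critical item is compressible or contains a full item.

Call a column of the repacking a \emph{pocket} if a long item is its only big item. In a window of type A or B, row~3 begins with its fillers and row~1 ends with the fillers outside $N$. Hence the pockets form $\Oh(1)$ intervals of total width at least $|E|-\Oh(\mu_1)$. If $B=4$, each of these intervals contains a free rectangle of height $1+e$.

We choose an empty rectangle $F$ of height $e$ according to the first of the following alternatives that applies.
\begin{enumerate}
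\item[(a)] If the full items have total width at least $1/2$, then $F$ has width $\kappa_0$ and lies above them, between $g$ and $g+e$.
\item[(b)] If $|E|\ge\alpha$, then $F$ has width between $\Omega(\alpha)$ and $\alpha$ and lies in the pockets. We place it so that a rectangle of height $1$ remains free in the same columns.
\item[(c)] Otherwise we find a rectangle $F$ of width $\kappa_0$ as follows.
\end{enumerate}

In alternative (c), consider the windows of types A and B, the stretches without middle items, and the halves of the other stretches. These $\Oh(1)$ intervals cover a width of at least $1/2-\Oh(\mu_1)$. Take the longest one, oriented as in the proof of Lemma~\ref{lma:reorder}. For the following cases, we measure widths relative to its length and suppress errors of $\Oh(\mu_1)$, which include $M'$ and $N'$. It suffices to find $F$ with relative width $0.001$. We take the first case that applies.

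\emph{Case 1: The fillers of row 2 have width at least $0.01$.} They are consecutive. Their columns are free between $y_0$ and $y_0+e$, where $y_0=\min\{\max\{2,f\},g\}$.

\emph{Case 2: The fillers of row 3 have width at least $0.01$.} They come first in their row. Their columns are free between $a$ and $a+e$.

\emph{Case 3: The long bottom items have width at least $0.01$.} Let $t$ be their median height, weighted by width. Those of height at least $t$ lay under elements of height at most $B-t$. Both the long bottom items and row~3 are sorted in non-decreasing order. So the first $0.005$ of the interval is free between $f+t$ and $f+t+e$.

If none of these cases applies, the long top items also have width less than $0.01$. Thus columns of width at least $0.96$ contained both a middle item and a top item. Let $s_2$ be the width of those without a bottom item, and $s_3$ the width of those with one.

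\emph{Case 4: $s_2\ge0.03$ and $s_3\ge0.03$.} Top items of total width at least $s_3$ have height at most $B-2$. So between the offsets $0.01$ and $0.03$, row~1 consists of fillers and row~3 has height at most $B-2$. Lower the middle items in this range to the floor. They have height at most $2$, so the range becomes free between $f+2$ and $f+2+e$.

\emph{Case 5: $s_2\ge0.93$ or $s_3\ge0.93$.} We claim that there is an interval $Z$ of length at least $0.82$ in which row~2 consists of hanging items, and each of them satisfies \eqref{eq:hang} with every element of row~1 in $Z$.

If $s_2\ge0.93$, intersect the range of the fillers of row~1 with the range of the hanging items. Now let $s_3\ge0.93$. In a column with three big items that is not compressible, all three heights lie strictly between $(B+e)/4$ and $(B-e)/2$. Two such heights sum to less than $B-e\le a-f$. Rows 1 and 2 are sorted, so in each of them the items with such heights fill an interval of length at least $0.91$. Let $Z$ be the intersection of these two intervals.

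Sort both rows inside $Z$ in non-decreasing order. Let $x^*$ lie $0.05$ to the right of the left end of $Z$, and let $t_1,t_2,t_3$ be the heights of the three rows at $x^*$. For $j=1,2,3$, the elements of row $j$ that are lower than $t_j$ have total width at most $0.25$. Long items cover at most $0.02$. So some column of the given packing contained three distinct elements of heights at least $t_1,t_2,t_3$, and therefore $t_1+t_2+t_3\le B$. Put the middle items of $Z$ to the left of $x^*$ at height $f+t_1$. Their columns become free between $f+t_1+t_2$ and $f+t_1+t_2+e$.

\step{Step 3: The small items.}
The slices that shared a column with a full item are placed below height $g$ by Lemma~\ref{lma:single}, with a loss of area $\Oh(\theta)$.

Let $w'$ be the width not occupied by full items, and let $A$ be the area of the big items in this part. Leave out the columns of $F$. Cut the rest of this part into $\Oh(1/\theta)$ intervals on which, in each row, the elements are of one kind and differ in height by at most $\theta$. This is possible because there are $\Oh(1)$ runs. In each interval, lower the middle items inside it to the level of its highest element of row~1, unless they are lower already.

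Apart from a width of $\mu_1$ at each end, each interval now has one free rectangle that contains all but $3\theta$ of the free height of each of its columns. These rectangles have total area at least
\[
(B+e)w'-A-6w_F-\Oh(\theta),
\]
where $w_F$ is the width of $F$. In alternative (a) the term $6w_F$ is absent. The slices still to be placed have area at most $Bw'-A+\Oh(\mu_1)$.

In alternatives (a) and (b) we put the critical slices from $E$ into the pockets, one per column. In (b) we also use the rectangle of height $1$ in the columns of $F$. Critical slices of area $\Oh(\beta)$ remain. In alternative (c) we place no critical slices here, and their area is $\Oh(\alpha)$.

Now fill the columns greedily with the other slices. If one of these is left over, every column of the rectangles has less than $e-0.1$ free height. The unplaced area is then at most $6w_F-0.1w'+\Oh(\theta)$, again without the first term in (a). This is $\Oh(\theta)$, because $w'\ge1/2$ in (b) and (c).

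Lemma~\ref{lma:unslice} turns the slices into whole items. The small items left over have area $\Oh(\beta)$ in (a) and (b), and $\Oh(\alpha)$ in (c). In each alternative they fit into one half of $F$ by Lemma~\ref{lma:nfdh}(ii). The other half is the slot. The big items form a bounded number of runs, hence $\Oh(k+1)$ blocks.
\end{proof}

\paragraph{Finding boxes in a packing.}
We return to the packing in the unit square. Call an item \emph{lower} if its centre has height at most $1/2$, and \emph{upper} otherwise. Raising all upper items by $D=1/4+\eps$ gives a packing of height $5/4+\eps$. We will modify this \emph{raised packing} locally. Coordinates of items refer to the packing before raising.

Let $\F$ be a set of items, called \emph{frozen}. Let $f(x)$ be the highest top edge of a lower frozen item in the column $x$, or $0$ if there is none. Let $g(x)$ be the lowest bottom edge of an upper frozen item in this column, or $1$ if there is none. We ignore the finitely many columns through edges of items. An item in the column $x$ is either a lower item below $f(x)$, or an upper item above $g(x)$, or it lies between $f(x)$ and $g(x)$. In the last case we say that it is \emph{in the gap}.

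For an interval $J$, let $f_-,f_+,g_-,g_+$ be the minima and maxima of $f$ and $g$ on $J$. Put
\[
B=g_+-f_-,\qquad \eta=(f_+-f_-)+(g_+-g_-).
\]
We call $J$ \emph{level} if $\eta\le(1-B+2\eps)/100$. For a level interval define
\[
e=\min\{1/4,\,D-\eta\},\qquad \tau=\max\{B/4,\,e/1.1\}.
\]
Then $e\ge1/4-(1-B)/100\ge\max\{B/4,\,0.24\}$. Hence $1/5<\tau\le e\le1.1\tau$, and $B=4\tau$ or $e=1.1\tau$. Choose $v$ with $[f_-,g_+]\subseteq[v,v+4\tau]\subseteq[0,1]$.

An item in the gap that is higher than $\tau$ may cross both the line $y=v+2\tau$ and an end of $J$. In that case we call its $x$-range within $J$ a \emph{margin}. The rest of $J$ is the \emph{core}. The items that are in the gap in some column of the core form a box with floor $f_-$ and ceiling $g_+$, if we take $v$ as the origin and $\tau$ as the unit of height. Its big items have at most $1/\gamma$ distinct heights.

Since $\tau>1/5$, the bottom items of this box are lower items and its top items are upper items. Move a repacking of the box up by $f_+-f_-$. Because $e\le D-\eta$, it then lies between the heights $f_+$ and $g_-+D$, and it avoids the border items in their raised-packing positions. No other item of the raised packing enters this region over the core. \emph{So we may substitute any repacking of the box into the raised packing.}

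For the rest of this section we fix absolute constants $\theta\gg\mu_2\gg\zeta$. Each is a power of two that is sufficiently small in terms of $\kappa$, $\mu_1$ and the previous ones.

\begin{lma}\label{lma:scale}
There is a $\nu\ge\eps^{\Oh(1)}$ such that $m=\mu_2/\nu$ is a multiple of $4$ and the following holds. If the items of width at least $\nu$ are frozen and $[0,1]$ is divided into $m$ equal intervals, then at most $m/4$ of these are not level.
\end{lma}

\begin{proof}
Let $t_k=\eps(1.01^k-1)$. Consider the sets $\{x:f(x)\ge t_k\}$ and $\{x:1-g(x)\ge t_k\}$ for all $k\ge1$ with $t_k\le1$. There are $L=\Oh(\log(1/\eps))$ of them. Suppose that the interior of an interval contains no endpoint of a component of these sets. Then $f_+-f_-\le(f_-+\eps)/100$ and $g_+-g_-\le(1-g_++\eps)/100$, so the interval is level.

For $\nu=2^{-j}$, let $n_j$ be the total number of components of the $L$ sets. Each set is a union of $x$-ranges of frozen items. So it grows with $j$, and its components have length at least $2^{-j}$. Let $\Delta_j$ be the total measure that the sets gain from $j$ to $j+1$. A component that contains no earlier component is entirely new. Hence
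\[
2^{-j-1}n_{j+1}\le\tfrac12\cdot2^{-j}n_j+\Delta_j .
\]
Since $n_0\le L$ and $\sum_j\Delta_j\le L$, we get $\sum_j2^{-j}n_j\le4L$. So among the first $\Oh(L/\mu_2)$ values of $j$ with $2^j\mu_2\ge4$ there is one with $2^{-j}n_j\le\mu_2/8$. For this $j$ there are at most $2n_j\le m/4$ endpoints.
\end{proof}

\begin{lma}[Structural Lemma]\label{lma:structure}
There are $K=(1/\eps)^{\Oh(1)}$ and $\rho=\eps^{\Oh(1)}$, depending only on $\eps$, with the following property. The rounded instance has a packing of height at most $5/4+\eps$ in which the tall items form at most $K$ blocks and a rectangle of width $\rho$ and height $1/4$ is empty.
\end{lma}

\begin{proof}
We modify the raised packing in two rounds.

\step{First round.}
Take $\nu$ from Lemma~\ref{lma:scale} and choose $m/4$ level intervals, no two of them adjacent. The items in their gaps are narrower than $\nu$, and each core has length at least $\nu/(2\mu_2)$. Apply Lemma~\ref{lma:slot} to these cores. This produces $\Oh(m/\gamma)$ blocks. It also produces slots of height at least $0.24$, each of width at least $\kappa\nu/(2\mu_2)$, and of total width at least $\kappa/8$. The repacked items are now final. From here on we consider only the other items, which are still in their raised positions.

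\step{A gap in the widths.}
Call an item \emph{flat} if its height is at most $1/8$. Let $\delta_0=\nu$ and $\delta_{i+1}=\zeta\,2^{-16/\zeta}\gamma\,\delta_i$. For some $i<1/\zeta$, the flat items with width in $[\delta_{i+1},\delta_i)$ have area at most $\zeta$. We move them into the slots of the first round by Lemma~\ref{lma:nfdh}(ii), and we put $\delta=\delta_i$. As $\zeta$ is an absolute constant, $\delta\ge\eps^{\Oh(1)}$.

Let $N(d)$ be the number of non-flat items of width at least $d$. The non-flat items have total width at most $8$. So the sum of $d\,N(d)$ over the values $d=\zeta\gamma\delta\,2^{-j}$, $0\le j<16/\zeta$, is at most $16$. Hence one of these values, say $\delta'$, satisfies $\delta'N(\delta')\le\zeta$.

We now freeze the flat items of width at least $\delta$ and the non-flat items of width at least $\delta'$. These include all items frozen in the first round. The other items are called \emph{narrow}. Since $\delta'\ge\delta_{i+1}$, they are all narrower than $\delta'$.

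\step{Slabs.}
We cut the strip vertically at the ends of the first-round cores and at the edges of the frozen non-flat items. For each layer, we also take the union of the $x$-ranges of the lower frozen flat items that meet the layer, and cut at the endpoints of its components. We do the same for the upper ones. The number of cuts is at most
\[
1/\nu+2N(\delta')+4/(\gamma\delta)=\Oh(\zeta/\delta').
\]
The intervals between consecutive cuts are the \emph{slabs}. Within a slab, a given layer is met by a lower frozen item either in every column or in none, and likewise for upper frozen items. So $\eta\le2\gamma$ in every slab. Thus every slab is level, with $e=1/4$.

A slab is \emph{short} if its length is less than $\delta'/\mu_2$, and \emph{long} otherwise. The short slabs have total length $\Oh(\zeta/\mu_2)$. We remove every narrow item that is not tall and that meets a short slab or comes within distance $\delta'$ of a cut. The removed items form a set $Y$ of area $\Oh(\zeta/\mu_2)$.

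\step{Second round.}
Consider the slabs outside the first-round cores. We apply Lemma~\ref{lma:slot} to the core of each long one. In a short one, only tall items are left in the gap, and we apply Lemma~\ref{lma:reorder} to its core. Each slab contributes $\Oh(1/\gamma)$ blocks. The long slabs provide slots of height exactly $1/4$, each of width at least $\kappa\delta'/(2\mu_2)$, and of total width at least $\kappa/4$.

The frozen tall items, the tall items crossing a cut, and the tall items in the gap that cross an end of a margin stay where they are. Each of them is a block of its own, and there are $\Oh(1/\delta')$ of them.

Every tall item not yet treated lies either outside the gap or in a margin of the second round. A \emph{lane} of a slab is a maximal interval of layers that no frozen item meets in the slab. In a margin we also exclude the layers of the item that defines the margin. A tall item fills every layer that it meets, so each of the remaining tall items lies in a lane. There are two cases.
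\begin{itemize}
\item The lane lies below a lower frozen item or above an upper frozen item. Then it is contained in $[0,1/2]$ or in $[1/2,1]$. Over a first-round core this frozen item can be taken from the first round, so the lane does not meet the region repacked there.
\item The lane lies in the gap, below or above the item that defines a margin. Then it has height at most $2\tau\le1/2$. It contains only tall items, which are all bottom items or all top items with respect to $v$ and $\tau$.
\end{itemize}
In both cases each column of the lane meets at most one tall item, and the items in the lane were all raised by the same amount. So we can rearrange the contents of the lane within the lane. Each slab has $\Oh(1)$ lanes that contain tall items.

In each such lane, we arrange the untreated tall items as one run between the tall items that stick out at its two ends. In a margin or a short slab there is nothing else in the lane. In a long slab, the narrow items that cross the top or the bottom of the lane are lower than $\eps$, and we add them to $Y$. The narrow items inside the lane are repacked by Lemmas~\ref{lma:single} and~\ref{lma:unslice}, and those left over are added to $Y$.

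Now $Y$ has area $\Oh(\zeta/\mu_2+\theta+\eps)$. Its items have height at most $1/4$ and width less than $\delta'$. By Lemma~\ref{lma:nfdh}(ii) they fit into the left halves of the second-round slots. The right half of any of these slots is an empty rectangle of width at least $\delta'\ge\eps^{\Oh(1)}$. The total number of blocks is $\Oh(1/(\gamma\delta'))=(1/\eps)^{\Oh(1)}$.
\end{proof}

\section{Algorithm}\label{sec:alg}

Once the blocks are known, the other items can be placed without any dependence on $W$. The usual pigeonhole argument is harmless here, because it affects only the factor $\varphi(\eps)$.

\begin{lma}\label{lma:complete}
Let at most $K$ rectangles higher than $1/4$ and a set $S$ of at most $n$ items of height at most $1/4$ be given. Suppose that they can be packed, together with a reserve rectangle of size $\rho\times1/4$, into width $1$ and height $H\le2$. Then a packing of the rectangles and $S$ of height $H+\Oh(\eps)$ can be found with $\psi\cdot n\log n$ operations, where $\psi$ is triply exponential in a polynomial in $K$, $1/\rho$ and $1/\eps$.
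\end{lma}

\begin{proof}
Let $\sigma_0=\eps\rho/K$ and $\sigma_{i+1}=\sigma_i^C$ for a large absolute constant $C$. For some $i=\Oh(1/(\eps\rho))$, the items of $S$ with width or height in $(\sigma_{i+1},\sigma_i]$ have area at most $\eps\rho$. Put $\delta=\sigma_i$ and $\mu=\sigma_{i+1}$, and set these items aside.

We will set aside items of total area $\Oh(\eps\rho)$ in all, each with width or height at most $\delta$. By Lemma~\ref{lma:nfdh}, those of height at most $\delta$ fit on top of the packing within height $\Oh(\eps)$, and the others fit into the reserve.

The given rectangles, the reserve, and the items with both sides longer than $\delta$ are called \emph{large}. Any other remaining item is \emph{horizontal} if it is wider than $\delta$, \emph{vertical} if it is higher than $\delta$, and \emph{tiny} otherwise. By Lemma~\ref{lma:round}, we may assume that the large and the vertical items begin and end at multiples of $\eps\delta$. These multiples divide the packing into horizontal bands.

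We now replace the items that are not large by $\delta^{-\Oh(1)}$ containers. The tiny items are taken out until the last step. Each grid below has step $\delta^{\Oh(1)}$ and is fine enough for the objects constructed before it. The constant $C$ is chosen last, so that $\mu$ is small compared with all these steps.

\step{Horizontal items.}
Stack them by non-increasing width and cut the stack horizontally into groups of height $\eps\rho$. Set the first group aside. In the packing, replace the pieces of each group by placeholders that have the largest width of the next group. This gives $\delta^{-\Oh(1)}$ widths.

For a horizontal line, count the placeholders of each width that it meets. By Carath\'eodory's theorem, the average of this vector over a band is a convex combination of the vectors of $\delta^{-\Oh(1)}$ lines of that band. Replace the placeholders in the band by copies of these lines, with thicknesses proportional to the coefficients and rounded down to a grid. This is feasible, because large and vertical items cross the band completely. We obtain $\delta^{-\Oh(1)}$ containers. Stacking the items of each group greedily in the containers of its width leaves area $\Oh(\eps\rho)$.

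\step{Vertical items.}
Divide the width by a grid. Discard the vertical slices in every grid interval that contains a vertical edge of a large item or a container. In each other interval, apply the same argument to the columns, counting the vertical items of each height. We obtain $\delta^{-\Oh(1)}$ containers whose widths lie on a finer grid. Filling each of them greedily with items of its height leaves area $\Oh(\eps\rho)$.

\step{Tiny items.}
The containers have no more area than the items they replace. So the cells of a still finer grid that meet no large item and no container have at least the area of the tiny items, up to $\eps\rho$. We use these cells as containers. By Lemma~\ref{lma:nfdh}(iii), filling them with NFDH leaves area $\Oh(\eps\rho)$.

\smallskip
There are $\delta^{-\Oh(1)}$ large items and containers. Their widths, heights and $y$-coordinates come from $\delta^{-\Oh(1)}$ numbers that can be computed from the input. The algorithm tries all values of $i$, all such sizes and $y$-coordinates, and all left-to-right orders. For each choice it pushes the objects to the left in the given order and checks that they fit. It then fills the containers as described and tries to place the items set aside. There are $\exp(\delta^{-\Oh(1)})$ choices, and $\delta\ge\sigma_0^{C^{\Oh(1/(\eps\rho))}}$.
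\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_0$ be the maximum of the largest item height and the total area divided by $W$. By Lemma~\ref{lma:nfdh}(i), $T_0\le\OPT\le3T_0$. So one of $\Oh(1/\eps)$ candidates for $T$ lies in $[\OPT,(1+\eps)\OPT]$. For each candidate, the algorithm proceeds as follows.
\begin{enumerate}
\item Round the heights as in Section~\ref{sec:simple}.
\item Enumerate all lists of at most $K$ rectangles, each with one of the at most $1/\gamma$ rounded tall heights and with an integral width of at most $W$.
\item For each list, decide whether the tall items can be distributed over the rectangles so that each rectangle receives items of its own height whose total width is at most its width. A dynamic program over the vectors of widths used so far does this with $\Oh(nK(W+1)^K)$ operations.
\item If they can, run the algorithm of Lemma~\ref{lma:complete} on the list and the items that are not tall, with $H=5/4+\eps$.
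\end{enumerate}
The lowest packing found is returned. For the correct $T$, the blocks from Lemma~\ref{lma:structure} form one of the lists. This list yields a packing of height at most $(5/4+\Oh(\eps))(1+2\eps)T=(5/4+\Oh(\eps))\OPT$.

We may assume $W\ge2$. The number of operations is then $\varphi(\eps)\cdot n\log n\cdot W^{\Oh(K)}$, and $K=(1/\eps)^{\Oh(1)}$. Dividing $\eps$ by a constant completes the proof.
\end{proof}

\section{Conclusion}

The ratio $5/4+\eps$ for pseudo-polynomial strip packing can be reached with an exponent of $W$ that is polynomial rather than doubly exponential in $1/\eps$. Two stronger statements remain open: a running time of $\varphi(\eps)\cdot(nW)^{\Oh(1)}$, and a pseudo-polynomial algorithm with ratio exactly $5/4$. The second would imply the first.

Our method does not reach either of them. In a box of almost full height, Lemma~\ref{lma:reorder} may need the whole extra quarter. A staircase of wide flat items along its floor then forces us to cut the box into a number of parts that grows with $1/\eps$, and each part needs its own exact widths. A reordering that handles such a staircase with a constant number of runs would be the natural next step.

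\end{document}
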